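\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Agt}{\mathit{Agt}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\open}{\mathit{open}}
\newcommand{\PSPACE}{\textnormal{\textsc{Pspace}}}
\newcommand{\EXPTIME}{\textnormal{\textsc{Exptime}}}
\renewcommand{\phi}{\varphi}

\title{Solving Reachability Games in Dynamic Epistemic Logic\\ by Counting Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

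\begin{document}
\maketitle

\begin{abstract}
Maubert, Pinchinat and Schwarzentruber classified controller synthesis and
distributed strategy synthesis for reachability games in Dynamic Epistemic
Logic according to the type of actions. For propositional actions, their proofs
import general theorems on games with imperfect information. We give a short,
self-contained proof of the classification. The main simplification concerns
teams with hierarchical information. We observe that the optimal number of
moves needed to win takes boundedly many values, and that these values have no
gaps. This bounds the length of the game, so exhaustive search decides it. The
argument needs neither tree automata nor a reduction to a game of perfect
information.
\end{abstract}

\section{Introduction}

In Dynamic Epistemic Logic (DEL), an action is described by its precondition,
its effect, and what each agent perceives of it. Maubert, Pinchinat and
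Schwarzentruber~\cite{MPS} used such actions as the moves of games in which the
aim is to make an epistemic formula true. In \emph{controller synthesis}, two
fully informed players move while the agents watch. In \emph{distributed
strategy synthesis}, the agents themselves move, and the members of a team must
act on their own observations. The main result of~\cite{MPS} is the
classification in Table~\ref{tab:results}. We prove all of it.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & Public announcements & Public actions & Propositional actions\\
\hline
Controller & \PSPACE-c (Th.~\ref{th:ctr-public})
 & \EXPTIME-c (Th.~\ref{th:ctr-public})
 & in $(k{+}1)$-\EXPTIME{} (Th.~\ref{th:ctr-prop})\\
\hline
Distributed & \PSPACE-c (Th.~\ref{th:dis-public})
 & \EXPTIME-c (Th.~\ref{th:dis-public})
 & undecidable (Th.~\ref{th:undec})\\
strategy & & & decidable if hierarchical (Th.~\ref{th:hier})\\
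\hline
\end{tabular}
\caption{The classification of~\cite{MPS}. Here $k$ bounds the modal depth of
the objective.}
\label{tab:results}
\end{table}

The difficulty lies in the last column, where the epistemic models may grow
without bound. In~\cite{MPS}, each of its entries is reduced to a theorem proved
elsewhere: the solution of two-player games with epistemic
objectives~\cite{BMP}, the undecidability of a team game on finite
automata~\cite{CL}, and distributed synthesis for epistemic temporal objectives
under hierarchical information~\cite{Puchala,MM}. We use none of these.

Our argument for the hierarchical case is as follows. The \emph{rank} of a set
of histories is the least number of moves in which the team can win from all of
them at once. Playing one optimal move lowers the rank by exactly one, so the
finite ranks form an initial segment of $\mathbb N$. On the other hand, when the
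players' information sets are nested, the statement that the rank is at most $t$
has a linear quantifier prefix that does not depend on $t$. For two players it
reads:
\begin{quote}
for each information set of the less informed player, she has a way to continue
such that, for each information set of the better informed player inside it, he
has a way to continue such that every history in the latter set is won in $t$
moves.
\end{quote}
It follows that the rank depends only on a nested set of fixed depth over a
fixed finite set. There are thus boundedly many ranks, and every finite rank
lies below that bound.

The other two entries of the last column also get short direct proofs. The first
two columns already have elementary proofs in~\cite{MPS}. We include them for
completeness and follow the same plan.

\paragraph*{Related work}
The extension of~\cite{MPS} to temporal objectives~\cite{MMPSS} also treats
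hierarchical information by transferring a known theorem on finite arenas. The
proof of that theorem in~\cite{MM} goes through a quantified temporal logic and
tree automata, in the tradition of~\cite{PnR,KV}. These works cover many more
objectives than reachability.

Closest to our argument are the iterated subset construction of Peterson, Reif
and Azhar~\cite{PR,PRA} and the quotient by homomorphic equivalence of
Berwanger, Kaiser and Puchala~\cite{BKP}, which applies to observable winning
conditions. The idea of summarising hierarchical information by nested sets
comes from this line of work. There the summaries are the positions of a new
game, so one must define its moves and translate strategies in both directions.
We only count the summaries. The link between imperfect information and
dependencies among quantifiers already appears in~\cite{PR}, and strategy
quantifiers are ordered from the least to the best informed player
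in~\cite{BMMRV}.

To handle knowledge in the objective we use the fact, due to Yu, Wen and
Liu~\cite{YWL}, that propositional actions preserve bounded bisimilarity.
Lemma~\ref{lem:types} reproves it using types, which are essentially the
$k$-trees of van der Meyden~\cite{Meyden} and the signatures of~\cite{BBM}. Our
undecidability proof is a version of the classical test in which two players
are asked for equal or consecutive configurations of a
machine~\cite{PR,PnR,Schewe}. Our treatment of several initial worlds under
public actions follows the common information approach~\cite{NMT}.

\section{Background}

\subsection{The DEL setting}

An instance involves a finite set $\Agt$ of agents and a finite set $P$ of
atoms. Formulas are given by
$\phi::=p\mid\neg\phi\mid\phi\vee\phi\mid K_a\phi$, and $\hat K_a$ abbreviates
$\neg K_a\neg$. The \emph{modal depth} of a formula is the nesting depth of the
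operators $K_a$.

An \emph{epistemic model} $\M=(W,(R_a)_{a\in\Agt},V)$ has a finite set $W$ of
worlds, binary relations $R_a$ on $W$, and a valuation $V:W\to2^P$. Formula
$K_a\phi$ holds at a world if $\phi$ holds at all its $R_a$-successors. An
\emph{action model}~\cite{BMS} $\Act=(A,(R^\Act_a)_{a\in\Agt},\pre,\post)$ has a
finite nonempty set $A$ of actions and binary relations $R^\Act_a$ on $A$. It
gives each action $\alpha$ a formula $\pre(\alpha)$ and propositional formulas
$\post(\alpha,p)$ for $p\in P$. For $v\subseteq P$ we put
$v\cdot\alpha=\{p\mid v\models\post(\alpha,p)\}$.

The actions are \emph{propositional} if no precondition contains a modality.
They are \emph{public} if every $R^\Act_a$ is the identity. Public actions that
change no atom are \emph{public announcements}.

\subsection{Histories}

We define \emph{histories} by induction on their \emph{length}, which is their
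number of actions. The histories of each length form an epistemic model, and for
length $0$ this model is $\M$. If $h$ is a history and $h\models\pre(\alpha)$,
then $\alpha$ is \emph{executable} at $h$ and $h\alpha$ is a history. We set
\[
V(h\alpha)=V(h)\cdot\alpha,\qquad
h\alpha\mathrel{R_a}g\beta\iff h\mathrel{R_a}g\text{ and }
\alpha\mathrel{R^\Act_a}\beta .
\]
This is the usual iterated product of $\M$ with $\Act$.

In the games below, a \emph{play} starts at a world and is extended by
executable actions, either forever or until the player to move is stuck. It is
\emph{won} if one of its prefixes satisfies the objective.

\begin{remark}
A play that gets stuck before reaching the objective is thus lost, as in the
algorithms of~\cite{MPS}. To disregard finite plays instead, count getting stuck
as reaching the objective. Being stuck is determined by the turn and the truth
values of the preconditions, so our upper bounds are unaffected. In our lower
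bounds no play gets stuck.
\end{remark}

\subsection{Standard facts}

Besides K\"onig's lemma and the undecidability of the halting problem, we use
three textbook facts. Truth of quantified Boolean formulas is
\PSPACE-complete~\cite{SM}. Alternating polynomial time equals \PSPACE{} and
alternating polynomial space equals \EXPTIME, where a machine accepts if it has
a finite accepting computation tree~\cite{CKS}. Finally, backward induction
solves a perfect-information reachability game on a finite graph in polynomial
time, and from a winning position it forces the target without repeating a
position.

\section{Controller synthesis}

\begin{definition}[Controller synthesis]
The input is an epistemic model $\M$, a world $w_\iota$, an action model $\Act$
with a partition $A=A_0\uplus A_1$, and an objective $\phi$. Starting at
$w_\iota$, Controller and Environment alternately choose executable actions,
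from $A_0$ and $A_1$ respectively. Controller begins and sees the whole history.
The question is whether she has a strategy under which every play is won.
\end{definition}

\subsection{The case of public actions}

\begin{theorem}\label{th:ctr-public}
Controller synthesis is \PSPACE-complete for public announcements and
\EXPTIME-complete for public actions.
\end{theorem}

\begin{proof}
For $u\in A^*$, let $\M_u$ be the model formed by the histories $wu$ with
$w\in W$. Identifying $wu$ with $w$, we view it as a restriction of $\M$ with a
new valuation. Since actions are public, no edge leaves $\M_u$. Formulas can
therefore be evaluated in $\M_u$, and $\M_{u\alpha}$ can be computed from it, in
polynomial time. An alternating machine plays the game in polynomial space by
storing the \emph{position}, made of $\M_u$ and the turn. With announcements,
$\M_u$ can only lose worlds, so a play visits at most $2|W|$ distinct positions.
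Controller never needs to repeat a position, so the machine may stop after
$2|W|$ moves.

For \PSPACE-hardness, consider
$\exists x_1\forall x_2\cdots\forall x_{2r}\,\chi(x_1,\dots,x_{2r})$. Take a
world $w_\iota$ with empty valuation, a world with valuation $\{e_\ell\}$ for
each literal $\ell$, and one agent $o$ with the universal relation. Put
$\open_i=\hat K_oe_{x_i}\wedge\hat K_oe_{\neg x_i}$ and $\open_0=\bot$. For
$\ell\in\{x_i,\neg x_i\}$, the announcement with precondition
$\neg e_\ell\wedge\open_i\wedge\neg\open_{i-1}$ belongs to Controller if $i$ is
odd and to Environment otherwise. Each player may also announce
$\neg\open_{2r}$. For $i\le2r$, the $i$-th move deletes one of the two literal
worlds of $x_i$, at the mover's choice. Later moves change nothing. Hence
Controller can reach
$\neg\open_{2r}\wedge\chi(\hat K_oe_{x_1},\dots,\hat K_oe_{x_{2r}})$ exactly when
the quantified formula is true.

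For \EXPTIME-hardness, take an alternating polynomial-space machine and an input
word. We may assume that existential and universal steps alternate, starting
with an existential one, that each configuration has a left and a right
successor, and that halting configurations are their own successors. Use a
single world whose valuation encodes the initial configuration. Give each player
two actions with precondition $\top$, whose postconditions compute the left and
the right successor by formulas of polynomial size. Controller can force an
accepting state exactly when the machine accepts.
\end{proof}

\subsection{The case of propositional actions}

\begin{theorem}\label{th:ctr-prop}
Controller synthesis is decidable for propositional actions. For objectives of
modal depth at most $k$ it is in $(k+1)$-\EXPTIME.
\end{theorem}

We replace each history by the information that matters up to depth $k$. The
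\emph{$j$-type} of a history $h$ is defined by
\[
\tau_0(h)=V(h),\qquad
\tau_{j+1}(h)=\Bigl(V(h),\ \bigl(\{\tau_j(g)\mid h\mathrel{R_a}g\}\bigr)_{a\in\Agt}\Bigr).
\]
It belongs to the finite set $T_j$, where $T_0=2^P$ and
$T_{j+1}=2^P\times(2^{T_j})^{\Agt}$.

\begin{lemma}\label{lem:types}
Let $\Act$ be propositional. From $\tau_j(h)$ one can compute the truth value at
$h$ of each formula of modal depth at most $j$, the actions executable at $h$,
and $\tau_j(h\alpha)$ for each such action $\alpha$.
\end{lemma}

\begin{proof}
A type contains the valuation, which settles all propositional formulas, and in
particular the preconditions. For the rest we use induction on $j$, writing
$\theta\cdot\alpha$ for the type computed from $\theta$ and $\alpha$. For $j=0$
we have $\tau_0(h\alpha)=V(h)\cdot\alpha$. Now let
$\tau_{j+1}(h)=(v,(\Theta_a)_a)$. If $\psi$ has depth at most $j$, then
$h\models K_a\psi$ exactly when every type in $\Theta_a$ satisfies $\psi$, and
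Boolean connectives are immediate. By the definition of $R_a$ on histories,
\[
\tau_{j+1}(h\alpha)=\Bigl(v\cdot\alpha,\
\bigl(\{\theta\cdot\beta\mid\theta\in\Theta_a,\ \alpha\mathrel{R^\Act_a}\beta,\
\theta\models\pre(\beta)\}\bigr)_{a\in\Agt}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ctr-prop}]
Consider the game on $T_k\times\{0,1\}$ in which, at $(\theta,i)$, the owner of
$A_i$ chooses $\alpha\in A_i$ with $\theta\models\pre(\alpha)$ and moves to
$(\theta\cdot\alpha,1-i)$. The target is given by $\theta\models\phi$. By
Lemma~\ref{lem:types}, the same action sequences can be played from
$(\tau_k(w_\iota),0)$ as from $w_\iota$, and the same ones are won. So the two
games have the same winner. The recursions in the lemma make sense for all
elements of $T_0,\dots,T_k$. Tabulating them builds the finite game in time
polynomial in $|T_k|$ and the input, and backward induction solves it within the
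same kind of bound. Since $|T_0|=2^{|P|}$ and
$|T_{j+1}|=2^{|P|+|\Agt|\,|T_j|}$, this time is $(k+1)$-fold exponential for
fixed $k$.
\end{proof}

\section{Distributed strategy synthesis}

\subsection{The game and the problem}

All relations of $\M$ and $\Act$ are now equivalences. We write $\sim_a$ for the
relation of agent $a$ on worlds, on actions and on histories. The actions are
partitioned into sets $A_a$, one for each agent. A variable $\turn$, encoded by
atoms, names the agent who moves. The precondition of an action in $A_a$ implies
$\turn=a$, and each action sets $\turn$ to a value that depends on that action
alone. In particular, an announcement now passes the turn, and changes no other
atom. The following hypotheses are those of~\cite{MPS}.
\begin{itemize}
\item[(H1)] All worlds of $\M$ agree on $\turn$.
\item[(H2)] Actions that some agent cannot distinguish set $\turn$ to the same
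value.
\item[(H3)] If $\alpha\in A_a$ is executable at $h$, it is executable at every
history $g\sim_ah$.
\end{itemize}

A \emph{strategy} of $a$ selects an executable action of $A_a$ at each history
where there is one. It is \emph{uniform} if it selects the same action at
$\sim_a$-equivalent histories. A \emph{distributed strategy} for a team
$\Agt_\exists\subseteq\Agt$ gives a uniform strategy to each member. The moves
of the other agents are unconstrained.

\begin{definition}[Distributed strategy synthesis]
The input consists of $\M$ and $\Act$ as above, a team $\Agt_\exists$, a set
$I\subseteq W$ of initial worlds and an objective $\phi$. The question is
whether the team has a distributed strategy under which every play starting in
$I$ is won.
\end{definition}

The problem of~\cite{MPS} is the case $I=\{w_\iota\}$, and our lower bounds hold
in that case. Allowing a set $I$, as in~\cite{MMPSS}, also covers the variant in
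which the team must win from every world that one of its members considers
possible.

\subsection{Undecidability for a team of two}

\begin{theorem}\label{th:undec}
Distributed strategy synthesis is undecidable, even for propositional actions, a
propositional objective, and a team $\{a,b\}$ facing one opponent.
\end{theorem}

\begin{proof}
Take a deterministic Turing machine with a one-way infinite tape, which idles
once it is in its halting state $q_H$. Write a configuration as a word
$q\,x\,\#$, where $q$ is the state and $x$ is a tape segment with the scanned
cell marked. Let $\nxt(c)$ be obtained from $c$ by adding a blank cell and
performing one step. Let $c_0$ be the initial configuration on the empty tape,
and $c_{r+1}=\nxt(c_r)$. A finite automaton reading two words in parallel can
check that they have the form $c$ and $\nxt(c)$: it stores the two states and
compares the tapes through a window of three cells.

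In each round $r=0,1,\dots$ of the game, $a$ writes a letter, $b$ writes a
letter, and then the opponent sends one bit to each of them. Each team member
sees only her own letters and bits. Let $i,j\in\mathbb N\cup\{\infty\}$ be the
rounds in which $a$ and $b$ first receive a $1$. The \emph{answer} of $a$ is the
word that she writes from round $i$ up to the next $\#$, both ends included. The
answer of $b$ is defined likewise from $j$. Note that the first letter of an
answer is written before the $1$ arrives. The team wins if one of the following
holds.
\begin{enumerate}
\item[(1)] Player $a$ writes $q_H$ in some round $r<\min(i,j)$.
\item[(2)] $\min(i,j)<\infty$ and $j\notin\{i,i+1\}$.
\item[(3)] $j=i<\infty$, both answers exist and are equal, and they equal $c_0$
if $i=0$.
\item[(4)] $j=i+1<\infty$, the answer of $a$ is a configuration $c$, and that of
$b$ is $\nxt(c)$.
\end{enumerate}
Each condition is witnessed by a finite prefix and can be checked with finite
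memory, since the answers being compared are offset by at most one round. So we
can construct a deterministic finite automaton $D$ that reads the moves and
visits an accepting state exactly when the team wins.

This is a DEL game with one initial world, whose valuation stores $\turn$ and
the state of $D$. Each move is an action. Its precondition tests the turn, and
its postcondition passes the turn and updates $D$. The objective says that $D$
is in an accepting state. Player $a$ confuses all actions of $b$, and she
confuses two actions of the opponent when they send her the same bit. Player $b$
is symmetric, and the opponent sees everything. Hypotheses (H1)--(H3) hold
because confused actions have the same owner and executability depends only on
the length of the history.

Suppose the machine halts. Let each team member write the first letter of $c_r$
in round $r$ until she receives a $1$. If that happens in round $r$, she goes on
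with the rest of $c_r$. The play without any $1$ is won by (1), and every other
play by (2), (3) or (4).

Conversely, fix a winning distributed strategy. By uniformity, a player's
letters depend only on the bits she has already received. The play without any
$1$ can only be won by (1). Let $m$ be the first round of that play in which $a$
writes $q_H$. Then (1) fails in every play with $i\le m$. Let $f(r)$ and $g(r)$
be the answers of $a$ and $b$ on receiving a $1$ in round $r$ only. The plays
with $i=j=r\le m$ must be won by (3), so these answers exist, $f(r)=g(r)$, and
$f(0)=c_0$. The plays with $i=r<m$ and $j=r+1$ must be won by (4), so
$g(r+1)=\nxt(f(r))$. Hence $f(m)=c_m$. The first letter of $f(m)$ is written
before any $1$ arrives, so it is $q_H$, and the machine halts.
\end{proof}

\subsection{The case of public actions}

\begin{theorem}\label{th:dis-public}
Distributed strategy synthesis is \PSPACE-complete for public announcements and
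\EXPTIME-complete for public actions.
\end{theorem}

\begin{proof}
For the lower bounds, take the instances from Theorem~\ref{th:ctr-public}. Add
Controller and Environment as two agents with identity relations who pass the
turn to each other, and let Controller alone form the team. Then (H1)--(H3) hold
and every strategy is uniform.

For the upper bounds, note that all histories in $\M_u$ agree on the turn. The
alternating machine now stores a position $(\M_u,X)$, where $X$ holds the
initial worlds of the plays that are still to be won. It starts with
$X=\{w\in I\mid w\not\models\phi\}$. It accepts if $X$ is empty, and rejects if
the player to move is stuck at some world of $X$. Otherwise, if that player $a$
is in the team, the machine guesses one executable action to \emph{allow} at
each world of $X$, the same at $\sim_a$-equivalent worlds. If she is not, all
executable actions are allowed. The machine then branches universally on
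$\alpha\in A$ and moves to $(\M_{u\alpha},X')$, where
\[
X'=\{w\in X\mid\alpha\text{ is allowed at }w\text{ and }wu\alpha\not\models\phi\}.
\]
A winning distributed strategy supplies guesses that make every branch accept.
Conversely, an accepting computation tree treats each sequence $u$ at most once,
and every agent distinguishes histories with different action sequences. The
guesses in such a tree therefore form uniform partial strategies that win from
$I$. By (H3) they extend to a distributed strategy.

The machine uses polynomial space. With announcements, apart from changes of
turn, $\M_u$ and $X$ can only lose worlds. A branch then visits at most
$2|W|\,|\Agt|$ distinct positions with $X\neq\emptyset$. As before, the machine
may stop after that many moves.
\end{proof}

\subsection{Propositional actions and hierarchical information}

Information is \emph{hierarchical} if the team can be listed as $a_1,\dots,a_n$
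so that ${\sim_{a_1}}\subseteq\dots\subseteq{\sim_{a_n}}$ both in $\M$ and in
$\Act$. The same inclusions then hold on histories. We write $\sim_i$ for
$\sim_{a_i}$, and put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

\begin{theorem}\label{th:hier}
For propositional actions and hierarchical information, distributed strategy
synthesis is decidable. Moreover, if the objective has modal depth $k$ and the
team can win, then it can win in fewer than $N=\exp_{n+1}(|T_k|)$ moves.
\end{theorem}

We first define ranks, and then show that they have no gaps and are few in
number. It is convenient to let strategies be total. Extend $\sim_i$ letter by
letter to words of equal length in $WA^*$, and likewise in $A^*$. A
\emph{profile} is a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ in which each
$\sigma_i:WA^*\to A$ is constant on $\sim_i$-classes. The
\emph{$\sigma$-successors} of a history $h$ are the histories $h\alpha$, subject
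to $\alpha=\sigma_i(h)$ when it is the turn of a team member $a_i$. Thus there
is no $\sigma$-successor if the prescribed action is not executable.

\begin{definition}[Rank]
A profile $\sigma$ \emph{wins from $h$ in $t$ moves} if either $h\models\phi$,
or $t>0$, $h$ has a $\sigma$-successor, and $\sigma$ wins from every
$\sigma$-successor of $h$ in $t-1$ moves. A \emph{slice} is a set of histories
of equal length. The \emph{rank} of a slice $X$ is the least $t$ such that a
single profile wins from every $h\in X$ in $t$ moves. It is $\infty$ if there is
no such $t$.
\end{definition}

\begin{lemma}\label{lem:gaps}
If some slice has finite rank $t>0$, then some slice has rank $t-1$.
\end{lemma}

\begin{proof}
Let $\sigma$ witness $\rank(X)=t$. Let $Y$ consist of the $\sigma$-successors of
those $h\in X$ that do not satisfy $\phi$. Then $\sigma$ witnesses
$\rank(Y)\le t-1$. Take a profile that witnesses $\rank(Y)$, and overwrite it
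with $\sigma$ on the words that have the same length as the histories in $X$.
The result is still a profile, because equivalent words have equal length. It
wins from all of $X$ in $\rank(Y)+1$ moves, so $\rank(Y)\ge t-1$.
\end{proof}

For a slice $C$, let $C/{\sim_i}$ be its partition under $\sim_i$, and define
\[
\sh_0(C)=\{\tau_k(h)\mid h\in C\},\qquad
\sh_i(C)=\{\sh_{i-1}(D)\mid D\in C/{\sim_i}\}\quad(1\le i\le n).
\]
We call $\sh_n(C)$ the \emph{shape} of $C$. It lies in the $(n+1)$-fold powerset
of $T_k$, so there are at most $N$ shapes.

\begin{lemma}\label{lem:shape}
Slices with the same shape have the same rank.
\end{lemma}

\begin{proof}
Let $S_i$ be the set of maps $A^*\to A$ that are constant on $\sim_i$-classes. A
profile $\sigma$ and a history $h$ give \emph{continuations} $\sigma_i^h\in S_i$,
defined by $\sigma_i^h(u)=\sigma_i(hu)$. By Lemma~\ref{lem:types}, $\tau_k(h)$
determines the truth of $\phi$, the turn, the executable actions and the types
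$\tau_k(h\alpha)$. Likewise, $\sigma_i^h$ determines $\sigma_i(h)$ and every
$\sigma_i^{h\alpha}$. By induction on $t$, there is therefore a predicate
$\Win_t$ such that, for all $\sigma$ and $h$,
\[
\sigma\text{ wins from }h\text{ in }t\text{ moves}\iff
\Win_t\bigl(\tau_k(h),\sigma_1^h,\dots,\sigma_n^h\bigr).
\]

Fix a slice $X$. The continuation $\sigma_i^h$ is the same for all $h$ in one
class of $X/{\sim_i}$. Conversely, any assignment of elements of $S_i$ to these
classes arises in this way. Indeed, put $\sigma_i(gu)=s(u)$ whenever the word
$g$ is $\sim_i$-equivalent to the members of a class that is assigned $s$, and
use one fixed action on all other words. Hence $\rank(X)\le t$ if and only if we
can assign, for each $i$, an element of $S_i$ to each class of $X/{\sim_i}$ so
that every $h\in X$ satisfies $\Win_t$ with the continuations assigned to its
$n$ classes.

We now use the hierarchy. Each class $C_i\in X/{\sim_i}$ lies in a unique chain
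$C_i\subseteq C_{i+1}\subseteq\dots\subseteq C_n$ with $C_j\in X/{\sim_j}$. A
function of $C_i$ is thus the same thing as a function of the chain
$(C_n,\dots,C_i)$. So the assignments just described are exactly the Skolem
functions for the statement
\begin{multline*}
\forall C_n\in X/{\sim_n}\ \ \exists s_n\in S_n\ \
\forall C_{n-1}\in C_n/{\sim_{n-1}}\ \ \exists s_{n-1}\in S_{n-1}\ \cdots\\
\forall C_1\in C_2/{\sim_1}\ \ \exists s_1\in S_1\ \ \forall h\in C_1:\quad
\Win_t(\tau_k(h),s_1,\dots,s_n).
\end{multline*}
Here $h$ is used only through its type, and each $C_i$ only to give the range of
the next universal quantifier. Working from the inside out, replace $h$ by
$\theta=\tau_k(h)$ and $C_i$ by $Z_i=\sh_{i-1}(C_i)$. We find that
$\rank(X)\le t$ if and only if
\begin{multline*}
\forall Z_n\in\sh_n(X)\ \ \exists s_n\in S_n\ \
\forall Z_{n-1}\in Z_n\ \ \exists s_{n-1}\in S_{n-1}\ \cdots\\
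\forall Z_1\in Z_2\ \ \exists s_1\in S_1\ \ \forall\theta\in Z_1:\quad
\Win_t(\theta,s_1,\dots,s_n).
\end{multline*}
For every $t$, this condition depends on $X$ only through its shape.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hier}]
The team can win if and only if $\rank(I)<\infty$. Indeed, a winning distributed
strategy extends to a profile by uniformity. Its plays from $I$, cut when $\phi$
first holds, form finitely many finitely branching trees with no infinite
branch, so K\"onig's lemma bounds their length. Conversely, let a profile win
from all of $I$ in $t$ moves. Wherever a team member can move but is prescribed
an action that is not executable, let her play her first executable action in a
fixed order instead. The resulting strategies are uniform by (H3), and no play
from $I$ is changed before it reaches $\phi$.

By Lemma~\ref{lem:gaps}, the finite ranks form an initial segment of
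$\mathbb N$. By Lemma~\ref{lem:shape}, this segment has at most $N$ elements.
So the team can win if and only if some profile wins from all of $I$ in $N-1$
moves. This depends only on the values of the profile on the finitely many words
of length less than $N$, and we can try all possibilities.
\end{proof}

\section{Perspectives}

The algorithm of Theorem~\ref{th:hier} is a search of bounded depth, and it
returns a winning strategy when there is one. It never computes a type or a
shape, since these serve only to justify the bound. For fixed $n$ and $k$ it
runs in $(n+k+4)$-fold exponential time, which we have not tried to optimise.

The proof also shows where each assumption is needed. Propositional
preconditions are used only through Lemma~\ref{lem:types}. The hierarchy is used
only to put the quantifiers of Lemma~\ref{lem:shape} in linear order. Without it
the ranks still have no gaps, but by Theorem~\ref{th:undec} the finite ones have
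no computable bound. Reachability is what makes a winning team win in bounded
time. Our argument does not cover the temporal objectives of~\cite{MMPSS}, and
it would be interesting to know whether a similar count of ranks can.

\end{document}
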